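\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\mcm}{mcm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\mmod}{mod}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\smcm}{\underline{\mcm}\,}
\newcommand{\grz}{\gr_{\mathbb Z_2}}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Clifford deformations and Cohen-Macaulay modules]
{Clifford deformations and Cohen-Macaulay modules over noncommutative quadrics: a direct proof}
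\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=S/(z)$ be a noncommutative quadric hypersurface, and let $C$ be the Clifford deformation of $S^!$ determined by $z$. He and Ye proved that the stable category of graded maximal Cohen-Macaulay $A$-modules is equivalent to $D^b(\grz C)$, and that $A$ is a noncommutative isolated singularity exactly when $C$ is graded semisimple. We give short proofs of both theorems. They use one explicit complex of injective $C$-modules, whose cohomology consists of two Tor groups. Derived Koszul duality, finiteness of regularity and Orlov's decomposition theorem are not needed.
\end{abstract}

\subjclass[2010]{16S37, 16E65, 16G50}
\keywords{Clifford deformation, noncommutative quadric hypersurface, maximal Cohen-Macaulay module, Koszul complex}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a noetherian Koszul Artin-Schelter regular algebra $S$ of global dimension $d$ and a central regular element $z\in S_2$, and put $A=S/(z)$. The element $z$ deforms the quadratic dual $E=S^!$ into a finite dimensional $\mathbb Z_2$-graded algebra $C=E(\theta_z)$, the \emph{Clifford deformation} of He and Ye (cf.\ Definition \ref{def}). Write $\grz C$ for the category of finite dimensional $\mathbb Z_2$-graded right $C$-modules, and $\smcm A$ for the stable category of graded maximal Cohen-Macaulay right $A$-modules. The purpose of this paper is to give a simple proof of the following result \cite[Theorem 0.1]{HY} (cf.\ Theorem \ref{main}).

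\begin{theorem}\label{thmA}
The triangulated categories $\smcm A$ and $D^b(\grz E(\theta_z))$ are equivalent.
\end{theorem}

The same argument also yields the second theorem of He and Ye \cite[Theorem 0.2]{HY} (cf.\ Theorem \ref{iso}).

\begin{theorem}\label{thmB}
The algebra $A$ is a noncommutative isolated singularity if and only if the $\mathbb Z_2$-graded algebra $E(\theta_z)$ is semisimple.
\end{theorem}

In \cite{HY}, Theorem \ref{thmA} is deduced from a result of Smith and Van den Bergh \cite[Proposition 5.2]{SvdB}, which extends work of Buchweitz, Eisenbud and Herzog \cite{BEH}. That route has several stages. One establishes Koszul duality between derived categories of $A$ and $A^!$. One restricts it to bounded complexes of finitely generated modules by J{\o}rgensen's regularity theorem \cite{Jo}, which depends on local duality. One then passes to Verdier quotients on both sides, and identifies $\qgr A^!$ with the module category of the even part of $C$. Mori and Ueyama \cite{MU} use the same duality to treat normal elements $z$, and a detailed recent account of it is given in \cite[Section 3]{Ue}. The proof of Theorem \ref{thmB} in \cite{HY} requires in addition Orlov's decomposition theorem \cite{Or}. An independent proof is in \cite[Theorem 5.5]{MU}.

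We use none of these results. To a graded $A$-module $M$ we attach a complex of injective $C$-modules
$$F(M)\colon\quad\cdots\longrightarrow\Hom_\kk(C,M_n)\longrightarrow\Hom_\kk(C,M_{n+1})\longrightarrow\cdots.$$
The components of $A^!$ of large degree coincide with the two components of $C$. Comparison with the Koszul complex therefore shows that the total cohomology of $F(M)$ is
$$\Tor^A_d(M,\kk)\oplus\Tor^A_{d+1}(M,\kk).$$
This one formula shows that $F(M)$ has bounded cohomology, that $F$ annihilates exactly the modules of finite projective dimension, and that every $C$-module is resolved by some $F(M)$. Together with the Hom-tensor adjunction, these facts give Theorem \ref{thmA}. Theorem \ref{thmB} follows by truncating $M$. The textbook facts that we quote are listed in Section \ref{sec1}, and they hold over any field.

The constructions themselves are not new. The complex $F(M)$ is that of Bernstein, Gelfand and Gelfand \cite{BGG}, \cite[Section 2.12]{BGS}, with $C$ in place of $A^!$; see \cite{Fl} for such functors attached to filtered deformations. The passage from Clifford modules to Cohen-Macaulay modules is in \cite{BEH} for commutative quadrics, and Goetz \cite{Go} has recently constructed a faithful functor of this kind in the noncommutative case. Our contribution is the direct verification that $F$ is an equivalence, and the resulting proof of Theorem \ref{thmB}.

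\section{Preliminaries}\label{sec1}

Throughout, $\kk$ is a field, modules are right modules, and noetherian means left and right noetherian. We write $\gr A$ for the category of finitely generated graded $A$-modules with morphisms of degree $0$, and $M(l)_n=M_{n+l}$. Subscripts on $\mathbb Z_2$-graded objects are read modulo $2$.

Let $V$ be a vector space with a finite basis $\{x_i\}$, and let $\{\xi_i\}$ be the dual basis. As in \cite{BGS}, tensor powers of $V^*$ and $V$ are paired in reverse order:
\begin{equation}\label{pair}
(f_p\otimes\cdots\otimes f_1)(v_1\otimes\cdots\otimes v_p)=f_1(v_1)\cdots f_p(v_p).
\end{equation}
The quadratic dual of $B=T(V)/(Q)$, where $Q\subseteq V\otimes V$, is $B^!=T(V^*)/(Q^\bot)$. Thus $B^!_2=Q^*$ and $B^!_3=(Q\otimes V\cap V\otimes Q)^*$.

The algebra $B$ is \emph{Koszul} if $\Tor^B_p(\kk,\kk)$ is concentrated in degree $p$ for each $p$. In this case the Koszul complex, with terms $B\otimes(B^!_p)^*$, is the minimal free resolution of ${}_B\kk$ (cf.\ \cite[Section 2.6]{BGS}, \cite[Chapter 2]{PP}). Hence $\dim\Tor_p^B(\kk,\kk)=\dim B^!_p$, and for a graded module $M$ the space $\Tor^B_p(M,\kk)_{n+p}$ is the cohomology of
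\begin{equation}\label{kos}
\Hom_\kk(B^!_{p+1},M_{n-1})\overset{\delta}{\longrightarrow}\Hom_\kk(B^!_p,M_n)\overset{\delta}{\longrightarrow}\Hom_\kk(B^!_{p-1},M_{n+1}),
\end{equation}
where $(\delta\phi)(c)=\sum_i\phi(c\xi_i)x_i$.

Now let $S=T(V)/(R)$, $z$, $A$, $E$ and $d$ be as in the introduction. The Artin-Schelter regularity of $S$ enters through two facts.
\begin{itemize}
\item[(a)] The algebra $E$ is Frobenius: $E_p=0$ for $p>d$, $E_d\cong\kk$, and the products $E_p\times E_{d-p}\to E_d$ are perfect pairings \cite[Proposition 5.10]{Sm}.
\item[(b)] The algebra $A$ is Artin-Schelter Gorenstein of injective dimension $d-1$ on both sides, by Rees' Lemma \cite[Proposition 3.4]{Le}.
\end{itemize}

A module $M\in\gr A$ is \emph{maximal Cohen-Macaulay} if $\Ext^i_A(M,A)=0$ for all $i>0$. This agrees with the usual definition by depth. By (b), every $d$-th syzygy has this property. These modules form a category $\mcm A$, and $\smcm A$ is its quotient by the morphisms which factor through projective modules. Let $D_{sg}(A)$ be the quotient of $D^b(\gr A)$ by the perfect complexes. We use the graded form of a basic theorem on Gorenstein rings.

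\begin{lemma}\cite[Theorem 4.4.1 and Section 6.3]{Bu}\label{buch}
The natural functor $\smcm A\to D_{sg}(A)$ is an equivalence of triangulated categories. For $M,N\in\gr A$ and $i\ge d$, the natural map $\Ext^i_{\gr A}(M,N)\to\Hom_{D_{sg}(A)}(M,N[i])$ is bijective.
\end{lemma}

Let $\qgr A$ be the quotient of $\gr A$ by the finite dimensional modules. One calls $A$ a \emph{noncommutative isolated singularity} if $\qgr A$ has finite global dimension. By \cite[Proposition 7.2]{AZ}, for $M,N\in\gr A$ we have
\begin{equation}\label{az}
\Ext^i_{\qgr A}(M,N)\cong\varinjlim_n\Ext^i_{\gr A}(M_{\ge n},N).
\end{equation}

\section{Clifford deformations as direct limits}

Choose a lift $r_0\in V\otimes V$ of $z$, and put $R'=R\oplus\kk r_0$, so that $A=T(V)/(R')$.

\begin{definition}\cite{HY}\label{def}
Define $\theta_z\colon R^\bot\to\kk$ by $\theta_z(\alpha)=\alpha(r_0)$. The \emph{Clifford deformation} of $E$ determined by $z$ is
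$$C=E(\theta_z)=T(V^*)/(\alpha-\theta_z(\alpha):\alpha\in R^\bot).$$
It is $\mathbb Z_2$-graded, with $V^*$ in degree $1$.
\end{definition}

Let $w\in A^!_2=(R')^*$ be given by $w(R)=0$ and $w(r_0)=1$. The space $R^\bot$ is spanned by $(R')^\bot$ and a lift of $w$, so
$$E=A^!/(w)\qquad\text{and}\qquad C=A^!/(w-1).$$
Write $\pi\colon A^!\to C$ for the projection. The next two lemmas are essentially known (cf.\ \cite{ST}, \cite[Lemma 5.1]{SvdB}, \cite[Sections 3 and 4]{HY}). We prove them in full, along the same lines.

\begin{lemma}\label{w}
The algebra $A$ is Koszul, and $w$ is central and regular in $A^!$.
\end{lemma}

\begin{proof}
Let $t\in R'\otimes V\cap V\otimes R'$, and write $t\in r_0\otimes u+R\otimes V$ and $t\in v\otimes r_0+V\otimes R$ with $u,v\in V$. In $S$ this gives $zu=vz=zv$, so $u=v$. For $f\in V^*$ we obtain $(fw)(t)=f(u)=f(v)=(wf)(t)$. Hence $w$ is central.

Put $T_p=\Tor^A_p(\kk,\kk)$. The only nonzero modules $\Tor^S_q(\kk,A)$ are $\kk$ for $q=0$ and $\kk(-2)$ for $q=1$. Change of rings thus gives exact sequences
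$$T_{p-1}(-2)\to\Tor^S_p(\kk,\kk)\to T_p\to T_{p-2}(-2)\to\Tor^S_{p-1}(\kk,\kk).$$
By induction on $p$, the space $T_p$ is concentrated in degree $p$, so $A$ is Koszul. The two outer terms vanish in degree $p$, and so $\dim A^!_p=\dim E_p+\dim A^!_{p-2}$. Since $E_p=A^!_p/wA^!_{p-2}$, multiplication by $w$ is injective.
\end{proof}

\begin{lemma}\label{limit}
\begin{itemize}
\item[(i)] The map $\pi\colon A^!_p\to C_p$ is bijective for $p\ge d-1$.
\item[(ii)] Projective and injective objects coincide in $\grz C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $w$ is central, $C_p$ is the direct limit of $A^!_p\overset{w}{\to}A^!_{p+2}\overset{w}{\to}\cdots$. These maps are injective, and their cokernels $E_{p+2},E_{p+4},\dots$ vanish when $p\ge d-1$.

(ii) Let $\lambda\colon C\to\kk$ be zero on $C_{d+1}$ and equal to $C_d\cong A^!_d\to E_d\cong\kk$ on $C_d$. Write a nonzero homogeneous $c\in C$ as $\pi(a)$, where $a\in A^!_p$ and $p$ is minimal. Then $a\notin wA^!$, so by (a) there is $b\in A^!_{d-p}$ such that $ab$ is nonzero in $E_d$. Thus $\lambda(c\,\pi(b))\ne0$. It follows that $c\mapsto\lambda(c\,-)$ is a homogeneous isomorphism of right modules from $C$ to $\Hom_\kk(C,\kk)$.
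\end{proof}

We also need the following identity in $C\otimes S$:
\begin{equation}\label{square}
\sum_{i,j}\xi_i\xi_j\otimes x_jx_i=1\otimes z.
\end{equation}
By \eqref{pair}, the left side is the image of $\sum_s r_s^*\otimes r_s$, where $\{r_s\}$ is any basis of $V\otimes V$ and $\{r_s^*\}$ is its dual. Take a basis which contains $r_0$ and a basis of $R$. If $r_s\in R$, then $r_s$ vanishes in $S$. Otherwise $r_s^*\in R^\bot$, so $r_s^*$ equals the scalar $r_s^*(r_0)$ in $C$. Only the term $1\otimes z$ survives.

\section{Maximal Cohen-Macaulay modules over quadrics}

Put $\D=D^b(\grz C)$. We identify it with the full subcategory of $D^+(\grz C)$ formed by the complexes with bounded cohomology. For $M\in\gr A$, set
$$F(M)^n=\Hom_\kk(C,M_n),\qquad(\delta\phi)(c)=\sum_i\phi(c\xi_i)x_i.$$
Here $C$ acts by $(\phi c)(c')=\phi(cc')$, and the component of $F(M)^n$ of degree $e\in\mathbb Z_2$ is $\Hom_\kk(C_{n+e},M_n)$. The map $\delta$ is $C$-linear of degree $0$, and $\delta^2=0$ by \eqref{square}. So $F(M)$ is a bounded below complex in $\grz C$, and $F$ is an exact functor.

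\begin{proposition}\label{tor}
For $M\in\gr A$, $n\in\mathbb Z$ and $p\ge d$,
$$H^n(F(M))_{n+p}\cong\Tor^A_p(M,\kk)_{n+p}.$$
In particular, $F(M)$ has bounded cohomology, and it is acyclic if and only if $M$ has finite projective dimension.
\end{proposition}

\begin{proof}
By Lemma \ref{limit}(i), the three terms which compute the left side form the complex \eqref{kos} for $B=A$. This proves the formula. The total cohomology of $F(M)$ is therefore $\Tor^A_p(M,\kk)\oplus\Tor^A_{p+1}(M,\kk)$, for any $p\ge d$. This space is finite dimensional because $A$ is noetherian, and it is zero for large $p$ exactly when the minimal free resolution of $M$ is finite.
\end{proof}

Taking total complexes extends $F$ to a triangle functor $D^b(\gr A)\to\D$. By Proposition \ref{tor} it annihilates the perfect complexes. We obtain a triangle functor
$$F\colon\ \smcm A\cong D_{sg}(A)\longrightarrow\D,$$
and, by the same proposition, it sends nonzero objects to nonzero objects.

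In the other direction, let $X\in\grz C$. The formula $\partial(y\otimes a)=\sum_iy\xi_i\otimes x_ia$ defines an endomorphism of $X\otimes S$, and $\partial^2=z$ by \eqref{square}. Reduction modulo $z$ gives a complex $L(X)$ of graded free $A$-modules, with terms
$$L(X)_p=X_p\otimes A(-p)\qquad(p\in\mathbb Z).$$
It is exact, by the argument of \cite{Ei}: if $\partial u=zv$ in $X\otimes S$, then $zu=z\,\partial v$, and so $u=\partial v$. Hence the cokernels of its differentials are syzygies of arbitrarily high order, and they lie in $\mcm A$. Put
$$G(X)=\coker\big(L(X)_1\to L(X)_0\big),$$
and note that $G(X)$ is generated by $G(X)_0=X_0$.

\begin{proposition}\label{adj}
For each $X\in\grz C$ there is a quasi-isomorphism $\eta\colon X\to FG(X)$. For all $M\in\mcm A$, the map
$$\Hom_{\smcm A}(G(X),M)\longrightarrow\Hom_\D(X,F(M)),\qquad f\mapsto F(f)\circ\eta,$$
is bijective.
\end{proposition}

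\begin{proof}
The Hom-tensor adjunction gives
$$\Hom_{\gr A}(L(X)_n,M)=\Hom_\kk(X_n,M_n)\cong\Hom_{\grz C}(X,F(M)^n).$$
Explicitly, $g\colon X_n\to M_n$, extended by zero on $X_{n+1}$, corresponds to $y\mapsto(c\mapsto g(yc))$. This has two consequences. Each $F(M)^n$ is injective. Moreover, since $(g\partial)(y)=\sum_ig(y\xi_i)x_i$, we have an isomorphism of complexes
$$\Hom_{\gr A}(L(X),M)\cong\Hom_{\grz C}(X,F(M)),$$
natural in $M$.

Take $H^0$. On the right we get $\Hom_\D(X,F(M))$, because $F(M)$ is a bounded below complex of injectives. On the left we get the maps $G(X)\to M$, modulo those which extend along $G(X)\hookrightarrow L(X)_{-1}$. The cokernel of this embedding is in $\mcm A$, so every map from $G(X)$ to a projective module extends along it. The left side is therefore $\Hom_{\smcm A}(G(X),M)$. By naturality the bijection is $f\mapsto F(f)\circ\eta$, where $\eta$ corresponds to the identity of $G(X)$. Thus $\eta(y)(c)$ is the even component of $yc$.

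The complex $L(X)_{\ge0}$ is a minimal free resolution of $G(X)$, so $\Tor^A_p(G(X),\kk)$ is $X_p$, placed in degree $p$. By Proposition \ref{tor}, the cohomology of $FG(X)$ is concentrated in degree $0$ and has the same dimension as $X$. Since $FG(X)^{-1}=0$, it remains to see that the graded submodule $K=\ker\eta$ is zero. We have $K_0=0$, because $\eta(y)(1)=y$ for $y\in X_0$. Then $K_1C_1=0$, and $1=\pi(w)\in C_1C_1$ gives $K_1=0$.
\end{proof}

\begin{theorem}\label{main}
The functor $F\colon\smcm A\to D^b(\grz E(\theta_z))$ is an equivalence of triangulated categories.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the full subcategory of those $U\in\smcm A$ for which
$$F\colon\Hom_{\smcm A}(U,M)\longrightarrow\Hom_\D(F(U),F(M))$$
is bijective for all $M$. It is a triangulated subcategory by the five lemma, and it contains every $G(X)$ by Proposition \ref{adj}. As $F$ is fully faithful on $\mathcal U$, the essential image of $\mathcal U$ is a triangulated subcategory of $\D$. It contains every module $X\cong FG(X)$, so it is all of $\D$.

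Given $M\in\smcm A$, we may therefore choose $U\in\mathcal U$ and an isomorphism $F(U)\to F(M)$. This isomorphism is $F(f)$ for some $f\colon U\to M$. The cone of $f$ is annihilated by $F$, and hence is zero. So $M\cong U$, which proves that $\mathcal U=\smcm A$.
\end{proof}

\section{Isolated singularities}

By Lemma \ref{buch} and Theorem \ref{main}, for all $M,N\in\gr A$ we have
\begin{equation}\label{ext}
\Ext^i_{\gr A}(M,N)\cong\Hom_\D(F(M),F(N)[i])\qquad(i\ge d).
\end{equation}

\begin{theorem}\label{iso}
The category $\qgr A$ has finite global dimension if and only if $\grz E(\theta_z)$ is semisimple.
\end{theorem}

\begin{proof}
Suppose that $\grz C$ is semisimple. Then two complexes whose cohomologies lie in disjoint sets of degrees have no nonzero morphism between them in $\D$. Let $M,N\in\gr A$ and $i\ge d$. The complex $F(M_{\ge n})$ lies in degrees $\ge n$, while $F(N)[i]$ has bounded cohomology. By \eqref{ext}, $\Ext^i_{\gr A}(M_{\ge n},N)=0$ for large $n$. By \eqref{az}, $\Ext^i_{\qgr A}(M,N)=0$.

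For the converse, let $X,Y\in\grz C$, and put $M=G(X)$ and $N=G(Y)$. The complex $F(M/M_{\ge n})$ lies in degrees $0,\dots,n-1$, and its terms are projective by Lemma \ref{limit}(ii). So it has no nonzero morphism in $\D$ to $F(N)[i]\cong Y[i]$ when $i>0$. By \eqref{ext}, $\Ext^i_{\gr A}(M/M_{\ge n},N)=0$ for all $n\geq 0$ and $i\ge d$. Hence the restriction maps $\Ext^i_{\gr A}(M,N)\to\Ext^i_{\gr A}(M_{\ge n},N)$ are bijective for $i\ge d$. Now \eqref{az} and \eqref{ext} give
$$\Ext^i_{\qgr A}(G(X),G(Y))\cong\Ext^i_{\grz C}(X,Y)\qquad(i\ge d).$$
If $\qgr A$ has finite global dimension, it follows that every $X$ has a finite projective resolution. This resolution splits, since projectives are injective. So every $X$ is projective.
\end{proof}

\begin{remark}
The first paragraph of the proof is a version of the truncation argument in \cite[Section 4]{SvdB}. The second takes the place of Orlov's theorem in \cite{HY}, and it does not need the hypothesis $d\ge2$ made there.
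\end{remark}

\section{An example}

We close with a point of convention, which plays no part in the proofs. The definition of the quadratic dual in \cite{HY} does not specify the order of the pairing. If the order is not reversed as in \eqref{pair}, then $E(\theta_z)$ is replaced by its opposite algebra. Theorem \ref{thmB} is unaffected. Theorem \ref{thmA} must then be read with left $E(\theta_z)$-modules, or equivalently as a duality with right modules, which is the form of \cite[Theorem 3.2]{SvdB}. The following example shows that the side cannot be chosen freely.

Let $\kk=\mathbb Q$, $q_{12}=2$, $q_{23}=3$, $q_{13}=5$ and $q_{ji}=q_{ij}^{-1}$. Let $S$ be generated by $x_1,x_2,x_3$ and a central variable $t$, subject to $x_ix_j=q_{ij}x_jx_i$ for $i\neq j$, and take $z=t^2$. The generator $\tau$ of $C$ dual to $t$ is an odd unit, so $\grz C\cong\mmod C_0$. With $u_i=\xi_i\tau$ one finds the local algebra
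$$C_0=\kk\langle u_1,u_2,u_3\rangle/(u_i^2,\ u_iu_j+q_{ij}u_ju_i:i\ne j).$$
The only linear forms in the $u_i$ with square zero are the multiples of a single $u_i$. An anti-automorphism of $C_0$ would therefore induce a permutation $s$ with $q_{s(j)s(i)}=q_{ij}$ for all $i\ne j$. The six numbers $q_{ij}$ are distinct, so this forces $s(j)=i$ for all $i\ne j$, which is impossible. Derived equivalent finite dimensional local algebras are isomorphic (cf.\ \cite{Ri,Ye}). Hence $\smcm A$ is equivalent to $D^b(\grz C)$, but not to $D^b(\grz C^{\mathrm{op}})$.

\end{document}
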